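\documentclass{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage{dsfont,amsthm}

\newcommand{\N}{{\mathds N}}
\newcommand{\R}{{\mathds R}}
\newcommand{\Z}{{\mathds Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ind}{{\mathds 1}}
\newcommand{\Cov}{{\rm Cov}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\pagestyle{myheadings}
\markright{Strong consistency of the block bootstrap in Hilbert space}

\title{Strong consistency of the block bootstrap in Hilbert space: an exact criterion for the block length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the block bootstrap for the mean of Hilbert space-valued observations that are near epoch dependent on a strongly mixing process. We prove almost sure consistency under a quantile condition of Doukhan--Massart--Rio type, which is already sharp for the central limit theorem. The result holds for nonoverlapping, moving and circular blocks, and the block length may be chosen from the data. For nonoverlapping blocks of nondecreasing length $p_n\to\infty$ and a nondegenerate limit, we show that strong consistency holds if and only if $\sum_n n^{-1}\exp(-\epsilon n/p_n)<\infty$ for every $\epsilon>0$. In particular, $p_n=o(n/\log\log n)$ suffices, and $o$ cannot be replaced by $O$. An application to degenerate von Mises statistics is given.
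\end{abstract}

\noindent {\itshape keywords:} strong mixing, near epoch dependence, Hilbert space, block bootstrap, block length

\section{Introduction and Main Results}

\subsection{Introduction}

Curves recorded day after day, empirical distribution functions and kernel embeddings can all be treated as observations in a Hilbert space. Under weak dependence their sample mean is asymptotically normal, but the limit involves an unknown long run covariance operator. Critical values are therefore often obtained by resampling blocks of length $p$ from the $n$ observations. The procedure is called weakly consistent if the bootstrap distribution converges to the right limit in probability, and strongly consistent if it does so almost surely.

For real-valued data, weak consistency is known to need little more than the central limit theorem, see Radulovi\'c \cite{radu}, Calhoun \cite{calh} and Tewes, Politis, and Nordman \cite{tewe}. In Hilbert spaces it was studied by Politis and Romano \cite{poli} and by Pilavakis, Paparoditis, and Sapatinas \cite{pila}. Strong consistency was established for real-valued data by Shao and Yu \cite{shao}, Peligrad \cite{peli} and Sharipov and Wendler \cite{shar}, and in Hilbert spaces by Dehling, Sharipov, and Wendler \cite{dsw}. A sequential version is due to Sharipov, Tewes, and Wendler \cite{stw}. The last two papers are the closest to this one. Their dependence conditions are stronger than those needed for the central limit theorem, and they assume that $p_n$ is nondecreasing with
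\begin{equation}\label{old}
p_n=O(n^{1-c})\ \text{ for some } c>0,\qquad p_n=p_{2^l}\ \text{ for } 2^{l-1}<n\le 2^l .
\end{equation}

Our first goal is to prove strong consistency without any additional assumption on the process. Our second goal is to find out exactly which block lengths are allowed. Neither part of (\ref{old}) is needed. The correct condition is a series test, and it is the same for all processes under consideration. To our knowledge, both results are new even for real-valued observations.

The main difficulty is that the squared block sums may have only a first moment, while all block lengths have to be controlled at once. We sort the large block sums by their size and not by the length of the block. Those which do not come from a well behaved martingale can then be counted by a single superadditive process, and Kingman's ergodic theorem takes the place of a union bound over the block lengths.

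The dependence condition and the central limit theorem are stated in Subsection \ref{sub2}, the bootstrap theorems in Subsection \ref{sub3}, and the application in Subsection \ref{sub4}. Section \ref{sec2} contains the lemmas, of which Lemma \ref{lemUI} is the central one. The theorems are proved in Section \ref{sec3}.

\subsection{\label{sub2}Central Limit Theorem for Functionals of Strongly Mixing Random Variables}

Throughout, $H$ is a real separable Hilbert space and $(\xi_t)_{t\in\Z}$ is a stationary sequence in some measurable space. Put $\F_a^b=\sigma(\xi_t:a\le t\le b)$, $\F^b=\F_{-\infty}^b$ and
\[
\alpha_m=\sup\left\{|P(A\cap B)-P(A)P(B)|:\ A\in\F^0,\ B\in\F_m^\infty\right\}.
\]
The observations are $X_t=f((\xi_{t+i})_{i\in\Z})$ for a measurable map $f$ into $H$. As in \cite{dsw}, they form a 1-approximating functional with constants $(a_m)$: there are measurable maps $f_m$ with
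\[
E\|X_t-X_t^{[m]}\|\le a_m,\qquad\text{where } X_t^{[m]}:=f_m(\xi_{t-m},\ldots,\xi_{t+m}).
\]

\medskip\noindent\textbf{Condition (Q).} There are a nonincreasing function $Q:(0,1)\to[1,\infty)$ with $P(\|X_0\|>Q(u))\le u$ for all $u$, and numbers $1=u_0\ge u_1\ge\ldots\ge0$, such that
\[
\alpha_m\le u_m,\quad a_m\le\int_0^{u_m}Q(u)du\quad(m\ge1),\qquad\sum_{m=0}^\infty\int_0^{u_m}Q^2(u)du<\infty .
\]

If $X_t=\xi_t$, this is the condition of Doukhan, Massart, and Rio \cite{dmr}. They showed, for polynomial mixing rates, that it cannot be relaxed without losing the central limit theorem. The translation of an $L_1$ coefficient into a quantile level is borrowed from Dedecker and Doukhan \cite{dedo}. Each of the following assumptions implies (Q):
\begin{enumerate}
\item[(a)] $E\|X_0\|^{2+\delta}<\infty$, $\sum_m a_m^{\delta/(1+\delta)}<\infty$ and $\sum_m\alpha_m^{\delta/(2+\delta)}<\infty$ for some $\delta>0$;
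\item[(b)] $X_0$ is bounded and $\sum_m(a_m+\alpha_m)<\infty$;
\item[(c)] $E\|X_0\|^2\log(1+\|X_0\|)<\infty$, and $a_m$, $\alpha_m$ decay exponentially;
\item[(d)] $E\|X_0\|^2<\infty$ and $a_m=\alpha_m=0$ for large $m$.
\end{enumerate}
To see this, let $Q(u)=\inf\{y:P(1+\|X_0\|>y)\le u\}$. We may take $(a_m)$ nonincreasing and bounded by $E\|X_0\|$. Define $v_m$ by $\int_0^{v_m}Q=a_m$, so that $v_m\le a_m$, and put $u_m=\max(\alpha_m,v_m)$. Cases (b) and (d) are then immediate. Case (a) follows from the H\"older bounds $\int_0^uQ^2\le Cu^{\delta/(2+\delta)}$ and $\int_0^uQ^2\le C(\int_0^uQ)^{\delta/(1+\delta)}$. In case (c), use $\sum_m\ind_{\{u<u_m\}}\le C(1+\log\frac1u)$ and $Q^2\log\frac1u\le4Q^2\log Q+u^{-1/2}\log\frac1u$.

We write $d_2$ for the Mallows metric: $d_2(\nu,\nu')$ is the minimum of $(E\|Y-Y'\|^2)^{1/2}$ over all pairs with $Y\sim\nu$ and $Y'\sim\nu'$. A random variable in an argument of $d_2$ stands for its law. This metric is complete, and convergence in $d_2$ is the same as weak convergence together with convergence of the second moments, see Bickel and Freedman \cite[Section 8]{bick}.

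\begin{theorem}\label{theo1}
Assume (Q) and let $\mu=EX_0$. There is a centered Gaussian random variable $N$ in $H$ with
\[
d_2\Big(\frac1{\sqrt n}\sum_{t=1}^n(X_t-\mu),N\Big)\to0 .
\]
Its covariance operator $\Gamma$ satisfies $\langle\Gamma y,y\rangle=\sum_{t\in\Z}\Cov(\langle X_0,y\rangle,\langle X_t,y\rangle)$.
\end{theorem}

This theorem serves to identify the limit and is essentially known, see Merlev\`ede, Peligrad, and Utev \cite{mpu} for mixing sequences and Dedecker and Merlev\`ede \cite{deme} for adapted ones. We include a short proof for two-sided functionals. The central limit theorem of \cite{dsw} assumes (a), with $\alpha_m$ replaced by the larger coefficient $\beta_m$ of absolute regularity.

\subsection{\label{sub3}Block Bootstrap and the Range of Block Lengths}

Let $1\le p\le n$ and $k=[n/p]$. The bootstrap sample $X_1^\star,\ldots,X_{kp}^\star$ consists of $k$ blocks $(X_{t+1},\ldots,X_{t+p})$ whose starting points $t$ are drawn independently and uniformly from
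\begin{itemize}
\item $\{0,p,\ldots,(k-1)p\}$ for nonoverlapping blocks (Carlstein \cite{carl}),
\item $\{0,1,\ldots,n-p\}$ for moving blocks (K\"unsch \cite{kuen}),
\item $\{0,1,\ldots,n-1\}$, with indices read modulo $n$, for circular blocks (Politis and Romano \cite{circ}).
\end{itemize}
Conditional laws, expectations and weak convergence given the observations are denoted by $\mathcal L^\star$, $E^\star$ and $\Rightarrow^\star$. If $\bar X^\star$ is the mean of the bootstrap sample, put
\[
W^\star_{n,p}(u)=\frac1{\sqrt{kp}}\sum_{t=1}^{[kpu]}\big(X_t^\star-E^\star\bar X^\star\big)\quad(0\le u\le1),\qquad T^\star_{n,p}=W^\star_{n,p}(1).
\]
We call a nondecreasing sequence $(q_n)$ of positive integers \emph{admissible} if
\begin{equation}\label{adm}
\sum_{n=1}^\infty\frac1n\exp\Big(-\epsilon\frac n{q_n}\Big)<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}

\begin{theorem}\label{theo2}
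Assume (Q) and let $(q_n)$ be admissible. There is an event of probability one on which the following holds for all three kinds of blocks and for every sequence $p_n\to\infty$ with $p_n\le q_n$ for large $n$:
\begin{enumerate}
\item $d_2\big(\mathcal L^\star(T^\star_{n,p_n}),N\big)\to0$, and in particular $T^\star_{n,p_n}\Rightarrow^\star N$;
\item $W^\star_{n,p_n}\Rightarrow^\star W$ in the Skorokhod space $D_H[0,1]$, where $W$ is a Brownian motion in $H$ with $W(1)\sim N$.
\end{enumerate}
For any nonrandom sequence $p_n\to\infty$ with $p_n=o(n)$, the distance in 1.\ tends to zero in probability.
\end{theorem}

Every sequence $p_n\to\infty$ with $p_n=o(n/\log\log n)$ is covered, because $q_n=\max_{i\le n}p_i$ is then admissible. Since the null set does not depend on $(p_n)$, the block length may be any function $\hat p_n$ of the data such that $\hat p_n\to\infty$ and $\hat p_n\le q_n$ eventually, almost surely. The next theorem shows that (\ref{adm}) is the exact condition, for every process with a nondegenerate limit.

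\begin{theorem}\label{theo3}
Assume (Q) and $\Gamma\ne0$. Let $(p_n)$ be nonrandom and nondecreasing with $p_n\le n$ and $p_n\to\infty$. Then for nonoverlapping blocks
\[
P\big(T^\star_{n,p_n}\Rightarrow^\star N\big)=\begin{cases}1&\text{if $(p_n)$ is admissible,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

For example, if $p_n=[cn/\log\log n]$ for large $n$, the bootstrap is weakly but not strongly consistent, however small $c>0$ is. We do not prove the converse for moving or circular blocks.

Theorem 1.2 of \cite{dsw} treats nonoverlapping blocks satisfying (\ref{old}). It assumes $2+\delta$ moments, the series conditions of (a) for $\beta_m$ and for some $\delta'<\delta$, and in addition $\sum m^{3/2}a_m<\infty$ and $\sum m\beta_m<\infty$. By Theorem \ref{theo2}, (a) alone is enough. For bounded observations with $a_m=m^{-a}$ and $\beta_m=m^{-b}$, the requirement $a>5/2$, $b>2$ becomes $a>1$, $b>1$. The sequential result of \cite{stw} assumes (\ref{old}), $4+\delta$ moments and $\sum m^2(a_m^{\delta/(3+\delta)}+\beta_m^{\delta/(4+\delta)})<\infty$. For real strongly mixing sequences, \cite{shar} assumes (\ref{old}), $2+\delta$ moments and $\alpha_m=O(m^{-b})$ with $b>(2+\delta)/\delta$. Both sets of assumptions imply (a) as well. Peligrad \cite{peli} also has results for short blocks in situations where the central limit theorem fails. These are of a different kind and are not contained in ours.

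Theorem \ref{theo2} also shows that the conditional covariance operator of $T^\star_{n,p_n}$, which is the batch means estimator of $\Gamma$, converges almost surely in trace norm. This follows from $\|y\otimes y-z\otimes z\|_1\le\|y-z\|(\|y\|+\|z\|)$.

\subsection{\label{sub4}Application to von Mises Statistics}

Let the $X_t$ be real-valued. Let $h:\R^2\to\R$ be symmetric, positive semidefinite, Lipschitz-continuous and degenerate, that is, $Eh(x,X_0)=0$ for all $x$. The von Mises statistic and its version for nonoverlapping blocks are
\[
V_n=\frac1{n^2}\sum_{i,j=1}^nh(X_i,X_j),\qquad
V^\star_{n,p}=\frac1{(kp)^2}\sum_{i,j=1}^{kp}\big(h(X_i^\star,X_j^\star)-2h(X_i^\star,X_j)+h(X_i,X_j)\big).
\]

\begin{theorem}\label{theo4}
Suppose that for some $\delta>0$
\begin{enumerate}
\item $E\,h(X_0,X_0)^{1+\delta}<\infty$,
\item $\sum_{m=1}^\infty a_m^{\delta/(1+2\delta)}<\infty$,
\item $\sum_{m=1}^\infty\alpha_m^{\delta/(1+\delta)}<\infty$.
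\end{enumerate}
Then $nV_n$ converges in distribution. If $(q_n)$ is admissible, then almost surely, for all sequences $p=p_n\to\infty$ with $p_n\le q_n$, the conditional distribution of $kpV^\star_{n,p}$ has the same limit.
\end{theorem}

The reduction to a sample mean is the one of \cite{dsw}. Let $\phi(x)=h(x,\cdot)$ in the reproducing kernel Hilbert space of $h$. Then
\[
\|\phi(x)-\phi(y)\|^2=h(x,x)-2h(x,y)+h(y,y)\le C|x-y|.
\]
So this space is separable, and $(\phi(X_t))$ has approximation constants $C\sqrt{a_m}$ by Jensen's inequality. As $\|\phi(x)\|^2=h(x,x)$, this sequence satisfies (a) with $2\delta$ in place of $\delta$. It is centered because $h$ is degenerate. Finally, $nV_n=\|n^{-1/2}\sum_{t\le n}\phi(X_t)\|^2$, and $kpV^\star_{n,p}$ is the squared norm of the corresponding $T^\star_{n,p}$. Hence Theorem \ref{theo4} follows from Theorems \ref{theo1} and \ref{theo2}.

Compared with Theorem 1.3 of \cite{dsw}, absolute regularity, (\ref{old}) and the conditions $\sum m^{3/2}\sqrt{a_m}<\infty$, $\sum m\beta_m<\infty$ have been removed. A wild bootstrap for such statistics, under another notion of dependence, was given by Leucht and Neumann \cite{leuc}.

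\section{\label{sec2}Preliminary Results}

From now on we assume (Q) and $\mu=0$. This is no loss of generality, since $X_t-\mu$ satisfies (Q) with $(1+\|\mu\|)Q$ and has the same $W^\star_{n,p}$. Constants $C$ may change from line to line and, unless stated otherwise, depend only on the quantities in (Q). Both $a_m$ and $\alpha_m$ are bounded by the nonincreasing summable sequence $\int_0^{u_m}Q^2$, so
\begin{equation}\label{rates}
a_m+\alpha_m\le C/m,\qquad\sum_j2^j\alpha_{2^j}<\infty .
\end{equation}
Intervals $I=(a,b]$ are sets of integers, of length $|I|=b-a$. We put
\[
S(I)=\sum_{t\in I}X_t,\qquad S_n=S((0,n]),\qquad\omega(I)=\max\{\|S(J)\|:J\subset I\text{ an interval}\}.
\]
Further, $\Cov(Y,Z)=E\langle Y,Z\rangle-\langle EY,EZ\rangle$, and $\Phi_K$ denotes the projection of $H$ onto the closed ball of radius $K$, which is 1-Lipschitz.

\begin{lemma}\label{lemDP}
There is an absolute constant $c_0$ with the following property. If $Y$ and $Z$ are bounded random variables in a separable Hilbert space, $Y$ is $\F^t$-measurable and $Z$ is $\F_{t+m}^\infty$-measurable, then
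\[
|\Cov(Y,Z)|\le c_0\alpha_m\|Y\|_\infty\|Z\|_\infty,\qquad E\|E(Z|\F^t)-EZ\|\le c_0\alpha_m\|Z\|_\infty .
\]
\end{lemma}

The first inequality is due to Dehling and Philipp \cite{deph}, see also \cite{mpu}. For the second, let $Y$ be the unit vector in the direction of $E(Z|\F^t)-EZ$.

\begin{lemma}\label{lemCov}
For $t\ge0$ we have $|\Cov(X_0,X_t)|\le(c_0+9)\int_0^{u_{[t/3]}}Q^2$. In particular, $E\|S_n\|^2\le Cn$.
\end{lemma}

\begin{proof}
Let $m=[t/3]$. If $u_m=1$, use the Cauchy--Schwarz inequality. Otherwise take $u\in(u_m,1)$ and $K=Q(u)$. Then $E\|X_0-\Phi_K(X_0)\|^i\le\int_0^uQ^i$ for $i=1,2$. So replacing $X_0$ and $X_t$ by their images under $\Phi_K$ changes the covariance by at most $4K\int_0^uQ+\int_0^uQ^2$. Passing on to $\Phi_K(X_0^{[m]})$ and $\Phi_K(X_t^{[m]})$ changes it by at most $4Ka_m$. The remaining covariance is at most $c_0K^2\alpha_m$ in absolute value. Now use $K\le Q$ on $(0,u)$ and let $u\downarrow u_m$.
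\end{proof}

\begin{lemma}\label{lemMart}
Let $(M_i,\G_i)_{0\le i\le n}$ be a square integrable martingale in $H$ with $M_0=0$ and differences $D_i$. Let $x>0$ and $\omega=\max_{a<b}\|M_b-M_a\|$.
\begin{enumerate}
\item The largest number of disjoint intervals $(a,b]$ with $\|M_b-M_a\|>2x$ has expectation at most $x^{-2}E\|M_n\|^2$.
\item If $\sum_iE(\|D_i\|^2|\G_{i-1})\le v$ and $\|D_i\|\le8x$, then $P(\omega>56x)\le(v/x^2)^3x^{-2}E\|M_n\|^2$.
\item If $\sum_iE(\|D_i\|^2|\G_{i-1})\le v$ and $\|D_i\|\le y$, then $P(\omega>2x|\G_0)\le2\exp(-x^2/(2v+xy))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts use a standard stopping argument. Let $\tau_0=0$, and let $\tau_r$ be the first $i>\tau_{r-1}$ with $\|M_i-M_{\tau_{r-1}}\|>x$, or $\infty$ if there is none. Every interval as in 1.\ contains some $\tau_r$, and by orthogonality
\[
x^2\sum_{r\ge1}P(\tau_r\le n)\le\sum_{r\ge1}E\|M_{\tau_r\wedge n}-M_{\tau_{r-1}\wedge n}\|^2=E\|M_n\|^2 .
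\]
This proves 1. In the situation of 2., Chebyshev's inequality gives $P(\tau_{r+1}\le n|\G_{\tau_r})\le v/x^2$ on $\{\tau_r\le n\}$. Hence $P(\tau_4\le n)\le(v/x^2)^3x^{-2}E\|M_n\|^2$. If $\tau_4>n$, then $\max_i\|M_i\|\le3\cdot9x+x$, so $\omega\le56x$. Part 3.\ follows from the inequality $P(\max_i\|M_i\|\ge x)\le2\exp(-x^2/(2v+2xy/3))$, which is the Bernstein form of Theorem 3.4 of Pinelis \cite{pine}, applied under $P(\cdot|A)$ for $A\in\G_0$.
\end{proof}

\begin{lemma}\label{lemErg}
\begin{enumerate}
\item If $(Z_i)$ is stationary and nonnegative, then $P(\sup_k\frac1k\sum_{i=1}^kZ_i>\epsilon)\le EZ_1/\epsilon$.
\item Let $\Psi(I)\ge0$ be random variables indexed by intervals, with a translation invariant joint law. Suppose that $\Psi((a,c])\ge\Psi((a,b])+\Psi((b,c])$ for $a<b<c$ and that $E\Psi(I)\le\gamma|I|$. Then $\Psi((0,n])/n$ converges almost surely, and the limit has expectation at most $\gamma$.
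\end{enumerate}
\end{lemma}

These are the maximal ergodic inequality and Kingman's theorem, see Krengel \cite[Chapter 1]{kren}. Ergodicity is not required.

\begin{lemma}\label{lemAdm}
Let $(q_n)$ be nondecreasing and $\kappa_l=2^l/q_{2^l}$. Then (\ref{adm}) holds if and only if $\sum_le^{-\epsilon\kappa_l}<\infty$ for every $\epsilon>0$. In this case $n/q_n\to\infty$, and $\sum_l\sum_{k\ge\kappa_l/2}ke^{-\epsilon k}<\infty$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
For $2^l\le n<2^{l+1}$ we have $\kappa_{l+1}/2\le n/q_n\le2\kappa_l$, and the sum of $1/n$ over these $n$ lies in $[1/2,1]$. The inner sum in the last claim is $O(e^{-\epsilon\kappa_l/4})$.
\end{proof}

Next we attach a range of dependence and a truncation level to each size $2^s$. This choice, and the tail bound (\ref{tail}) to which it leads, follow Rio's proof of the law of the iterated logarithm \cite{rio}; see Merlev\`ede \cite{merl} for Hilbert spaces.

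\begin{lemma}\label{lemLev}
There are integers $m_s\ge1$ and numbers $K_s\ge1$, $s=0,1,\ldots$, with $m_sK_s\le2^s$, such that
\[
\gamma_s:=2^s\big(E(\|X_0\|-K_s)_++a_{m_s}+K_s\alpha_{m_s}\big)
\]
is summable.
\end{lemma}

\begin{proof}
Let $w(u)=\#\{m\ge0:u_m>u\}$. Then $u_{w(u)}\le u$, the function $wQ$ is finite and nonincreasing on $(0,1)$, and $\int_0^1wQ^2<\infty$. Let $z_s$ be $8^{-s}$ plus the Lebesgue measure of $\{wQ>2^s\}$. For the finitely many $s$ with $z_s\ge1$, put $m_s=K_s=1$. Otherwise put $m_s=w(z_s)$ and $K_s=Q(z_s)$. Then $m_sK_s\le2^s$, and each of the three terms in the bracket is at most
\[
\int_0^{z_s}Q\le\int_0^1Q\ind_{\{wQ>2^s\}}+8^{-s/2}\Big(\int_0^1Q^2\Big)^{1/2}.
\]
The claim follows since $\sum_s2^s\ind_{\{wQ>2^s\}}\le2wQ$.
\end{proof}

We now construct a decomposition of the partial sums for each $s$. On an enlarged probability space, let $\theta_s$ be uniform on $\{0,\ldots,m_s-1\}$, with all $\theta_s$ independent of each other and of $(\xi_t)$. All estimates below are proved for fixed values of the $\theta_s$, with constants that do not depend on these values. The randomness of the $\theta_s$ matters only when we apply Lemma \ref{lemErg}: it makes the joint law of the variables attached to intervals translation invariant.

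Fix $s$ and write $x=2^s$, $m=m_s$, $K=K_s$. For $r\in\Z$ define the \emph{cell} $A_r=(\theta_s+(r-1)m,\theta_s+rm]$ and
\[
Y_t=\Phi_K(X_t^{[m]})-E\Phi_K(X_t^{[m]}),\qquad U_r=\sum_{t\in A_r}Y_t,\qquad\G_r=\F^{\theta_s+(r+1)m}.
\]
Then $\|U_r\|\le2mK\le2x$ and $E\|X_t-Y_t\|\le2\gamma_s/x$. Consequently
\begin{equation}\label{U}
\|U_r\|\le\min(\|S(A_r)\|,2x)+\min(\|U_r-S(A_r)\|,2x),\qquad E\|U_r-S(A_r)\|\le\frac{2m\gamma_s}x .
\end{equation}
By Lemma \ref{lemCov}, $E\|U_r\|^2\le2E\|S_m\|^2+8m\gamma_s\le c_1m$ for a constant $c_1>0$ independent of $s$. Put $\bar U_r=E(U_r|\G_{r-4})$, $\sigma_r^2=E(\|U_r\|^2|\G_{r-4})$ and
\[
D_r=(U_r-\bar U_r)\ind_{\{\sigma_r^2\le2c_1m\}},\qquad R_r=(U_r-\bar U_r)\ind_{\{\sigma_r^2>2c_1m\}} .
\]
Thus $U_r=\bar U_r+R_r+D_r$. When $r$ runs through a residue class modulo 4, both $(D_r,\G_r)$ and $(R_r,\G_r)$ are martingale difference sequences, and
\begin{equation}\label{D}
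\|D_r\|\le4x,\qquad E(\|D_r\|^2|\G_{r-4})\le2c_1m .
\end{equation}
For a sequence $z=(z_r)$ in $H$ and an interval $I$, let
\[
\omega(z;I)=\max_{0\le c\le3}\ \max_{J\subset I}\Big\|\sum_{r\equiv c\ (4),\ A_r\subset J}z_r\Big\|,\qquad\Sigma(I)=\sum_{t\in I}\|X_t-Y_t\|+\sum_{r:A_r\subset I}\|\bar U_r\|,
\]
where $J$ runs through intervals. We call $I$ \emph{$s$-exceptional} if $\Sigma(I)>x$ or $\omega(R;I)>2x$. Let $\rho_s(I)$ be the largest number of disjoint $s$-exceptional subintervals of $I$.

\begin{lemma}\label{lemDec}
If $I$ is not $s$-exceptional, then
\begin{equation}\label{path}
\omega(I)\le13x+4\omega(D;I).
\end{equation}
Moreover, for all $I$ and $s$,
\begin{align}
E\rho_s(I)&\le C|I|4^{-s}\gamma_s,\label{count}\\
P(\omega(I)>2^{s+8})&\le C|I|4^{-s}\gamma_s+C(|I|4^{-s})^4 .\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Fewer than $2m$ points of an interval $J$ lie outside the cells contained in $J$. The corresponding $Y_t$ contribute at most $4mK\le4x$. Hence $\omega(I)\le4x+\Sigma(I)+4\omega(R;I)+4\omega(D;I)$, which gives (\ref{path}).

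The variable $U_r$ depends only on the $\xi_t$ with $t>\theta_s+(r-2)m$, so it is separated from $\G_{r-4}$ by a gap of at least $m$. By Lemma \ref{lemDP}, $E\|\bar U_r\|\le2c_0mK\alpha_m\le Cm\gamma_s/x$, and therefore $E\Sigma(I)\le C|I|\gamma_s/x$. On $\{\sigma_r^2>2c_1m\}$ we have $\sigma_r^2\le2(\sigma_r^2-E\|U_r\|^2)$. So Lemma \ref{lemDP} also gives
\[
E\|R_r\|^2\le E\sigma_r^2\ind_{\{\sigma_r^2>2c_1m\}}\le2E\big|\sigma_r^2-E\|U_r\|^2\big|\le8c_0m^2K^2\alpha_m\le Cm\gamma_s .
\]
At most $\Sigma(I)/x$ disjoint subintervals $J$ of $I$ have $\Sigma(J)>x$. Those with $\omega(R;J)>2x$ are counted by part 1 of Lemma \ref{lemMart}, applied to each residue class. As $I$ contains at most $|I|/m$ cells, (\ref{count}) follows.

If $\omega(I)>256x$, then $\rho_s(I)\ge1$ or $\omega(D;I)>56x$, by (\ref{path}). So (\ref{tail}) follows from (\ref{count}), (\ref{D}) and part 2 of Lemma \ref{lemMart} with $v=2c_1|I|$.
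\end{proof}

\begin{lemma}\label{lemFour}
There is a summable sequence $(\gamma_s')$ such that $E\|D_r\|^4\le mx^2\gamma_s'$.
\end{lemma}

\begin{proof}
Let $s_0$ be the smallest integer with $4^{s_0}\ge m$. Then $0\le s_0\le s$, and (\ref{tail}) yields
\[
E\min(\|S_m\|,2x)^4\le Cm^2+C\sum_{i=s_0}^s16^iP(\|S_m\|>2^{i+8})\le Cm^2+Cm\sum_{i=0}^s4^i\gamma_i ,
\]
where we used $\sum_{i\ge s_0}m^416^{-i}\le Cm^2$. The second minimum in (\ref{U}) has fourth moment at most $(2x)^3\cdot2m\gamma_s/x$. Since $m\le x$, we get
\[
E\|D_r\|^4\le16E\|U_r\|^4\le Cmx^2\Big(2^{-s}+\sum_{i=0}^s4^{i-s}\gamma_i\Big),
\]
and the last bracket is summable in $s$.
\end{proof}

\begin{lemma}\label{lemUI}
Let $(q_n)$ be admissible and $\epsilon>0$. There are a constant $\lambda$ and an almost surely finite random variable $\ell_0$ with the following property. If $\ell_0\le\ell\le q_n$ and $J_1,\ldots,J_d$ are disjoint subintervals of $(0,n]$ of length $\ell$, then
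\[
\sum_{i=1}^d\omega(J_i)^2\le\lambda d\ell+\epsilon n .
\]
\end{lemma}

\begin{proof}
We first consider the dyadic intervals $I_i=((i-1)L,iL]$ with $L=2^j$. For $s\ge j/2$ and $x=2^s$, put $\Lambda_s=x^2/L$. These are distinct powers of two. Split the variables $D_r$ of level $s$ as $D_r=D_r'+D_r''$, where
\[
D_r'=D_r\ind_{\{\|D_r\|\le L/x\}}-E\big(D_r\ind_{\{\|D_r\|\le L/x\}}\big|\G_{r-4}\big).
\]
Both parts are martingale differences along residue classes, with conditional second moments at most $2c_1m$. Moreover $\|D_r'\|\le2L/x$ and $\|D_r''\|\le8x$. By Lemma \ref{lemFour},
\begin{equation}\label{Dpp}
E\|D_r''\|^2\le(x/L)^2E\|D_r\|^4\le m\Lambda_s^2\gamma_s' .
\end{equation}
For a constant $\lambda_0\ge1$ to be chosen, and with $\sup\emptyset=0$, define
\[
G_i'=\sup\{\Lambda_s:\ \Lambda_s>\lambda_0,\ \omega(D';I_i)>2x\},\qquad G_i''=\sum_{s\ge j/2}\Lambda_s\ind_{\{\omega(D'';I_i)>56x\}} .
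\]
Here $x$, $D'$ and $D''$ vary with $s$.

Suppose that $\omega(I_i)^2>2^{18}\lambda_0L$, and choose $s$ with $2^{s+8}<\omega(I_i)\le2^{s+9}$. Then $\Lambda_s>\lambda_0$ and $\omega(I_i)^2\le2^{18}4^s=2^{18}L\Lambda_s$. Since $13+4(2+56)<256$, (\ref{path}) shows that $I_i$ is $s$-exceptional, or $\omega(D';I_i)>2x$, or $\omega(D'';I_i)>56x$. Hence for every $k$
\begin{equation}\label{three}
\frac{2^{-18}}{kL}\sum_{i=1}^k\omega(I_i)^2\ind_{\{\omega(I_i)^2>2^{18}\lambda_0L\}}\le\frac1{kL}\sum_{s\ge j/2}4^s\rho_s((0,kL])+\frac1k\sum_{i=1}^kG_i'+\frac1k\sum_{i=1}^kG_i'' .
\end{equation}

\emph{The first term.} The process $\Psi_{s_0}(I)=\sum_{s\ge s_0}4^s\rho_s(I)$ is superadditive. By (\ref{count}) and part 2 of Lemma \ref{lemErg}, $\Psi_{s_0}((0,n])/n$ converges almost surely to a limit with expectation at most $C\sum_{s\ge s_0}\gamma_s$. These limits decrease in $s_0$, so almost surely one of them is smaller than $\epsilon$. Thus almost surely the first term is at most $\epsilon$ for all large $j$ and all $k$.

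\emph{The second term.} Levels with $m_s>L$ do not contribute, because $I_i$ then contains no cell. If $m_s\le L$ and $A_r\subset I_i$, then $\F^{(i-3)L}\subset\G_{r-4}$ and $\G_r\subset\F^{(i+1)L}$. So $G_i'$ is $\F^{(i+1)L}$-measurable. Part 3 of Lemma \ref{lemMart}, with $v=2c_1L$ and $y=2L/x$, gives
\[
P\big(\omega(D';I_i)>2x\,\big|\,\F^{(i-3)L}\big)\le8e^{-2c_2\Lambda_s},\qquad c_2:=\frac1{8c_1+4}.
\]
We can therefore choose $\lambda_0$, independently of $j$, such that
\[
E\big(e^{c_2G_i'}\big|\F^{(i-3)L}\big)\le1+8\sum_{\Lambda\in\N,\ \Lambda>\lambda_0}e^{-c_2\Lambda}\le e^{c_2\epsilon/2}.
\]
Iterate this bound along each residue class of $i$ modulo 4, and combine the four classes by H\"older's inequality. This gives $E\exp(\frac{c_2}4\sum_{i\le k}G_i')\le e^{c_2\epsilon k/8}$, and so
\[
P\Big(\frac1k\sum_{i=1}^kG_i'>\epsilon\Big)\le e^{-c_2\epsilon k/8}.
\]
By Lemma \ref{lemAdm}, these probabilities are summable over all pairs $j\le l$ with $k=2^{l-j}\ge\kappa_l/2$. Almost surely, the second term exceeds $\epsilon$ for only finitely many such pairs.

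\emph{The third term.} By (\ref{Dpp}) and part 2 of Lemma \ref{lemMart},
\[
P(\omega(D'';I_i)>56x)\le C\Lambda_s^{-3}x^{-2}L\Lambda_s^2\gamma_s'=C\Lambda_s^{-2}\gamma_s' .
\]
Hence the sum of $EG_1''$ over all $j$ is at most $C\sum_s\gamma_s'\sum_{j\le2s}2^{j-2s}<\infty$. By part 1 of Lemma \ref{lemErg} and the Borel--Cantelli lemma, almost surely the third term is at most $\epsilon$ for all large $j$ and all $k$.

Now let $J_1,\ldots,J_d$ be as in the statement. Choose $j$ and $l$ with $\ell\le L=2^j<2\ell$ and $n\le2^l<2n$. Then $j\le l$ and $k:=2^{l-j}\ge\kappa_l/2$. So the right side of (\ref{three}) is at most $3\epsilon$ as soon as $\ell$ exceeds a random bound. Each $J_i$ is covered by at most two of the intervals $I_1,\ldots,I_k$, and each of these meets at most three of the $J_i$. As $\omega(I\cup I')^2\le2\omega(I)^2+2\omega(I')^2$ for adjacent intervals,
\[
\sum_{i=1}^d\omega(J_i)^2\le4d\cdot2^{18}\lambda_0L+6\cdot2^{18}\cdot3\epsilon2^l\le2^{21}\lambda_0d\ell+2^{24}\epsilon n .
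\]
It remains to replace $\epsilon$ by $2^{-24}\epsilon$. The conclusion does not involve the $\theta_s$, so it holds on the original probability space.
\end{proof}

For $0\le b<p$ and $k=[(n-b)/p]$, let $\nu_{n,p,b}$ be the empirical distribution of the $k$ vectors $S(B_i)/\sqrt p$, where $B_i=(b+(i-1)p,b+ip]$ and $1\le i\le k$.

\begin{lemma}\label{lemEmp}
Let $(q_n)$ be admissible and let $g:H\to\R$ be bounded and Lipschitz-continuous. Then almost surely
\[
\lim_{p_0\to\infty}\ \sup\Big\{\Big|\int g\,d\nu_{n,p,b}-Eg(N)\Big|:\ n\in\N,\ p_0\le p\le q_n,\ 0\le b<p\Big\}=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $|g|\le1$ and that $g$ is 1-Lipschitz. Let $\epsilon\in(0,1)$, take $\lambda$ from Lemma \ref{lemUI}, and fix a power of two $\eta\le1/2$ with $\lambda\eta\le\epsilon$. Given $n,p,b$, choose $l$ and $j$ with $2^{l-1}<n\le2^l$ and $L=2^j\le p<2L$, and put $\bar k=2^{l-j}$. If $p\le q_n$ is large, then so are $n$ and $n/p$. In that case $\eta L$ is an integer and
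\[
n\le2kp,\qquad\bar k/8\le k\le\bar k,\qquad\bar k\ge\kappa_l .
\]

\emph{Reduction to a net.} Let $\mathcal N_j$ be the set of integer pairs $(p',b')$ with $L\le p'<2L$ and $b'\in\eta L\Z\cap[0,2L)$. Let $\mathcal N_{l,j}$ be the subset on which $p'$ is a multiple of $\Delta=\max(1,\eta L/\bar k)$, a power of two that divides $L$. Then $\#\mathcal N_j=2L/\eta$ and $\#\mathcal N_{l,j}\le2\bar k/\eta^2$. Round $p$ and $b$ down to obtain $(p',b')\in\mathcal N_{l,j}$, and put $t_i=b'+ip'$, $B_i'=(t_{i-1},t_i]$.

We have $p-p'\le\eta L/\bar k$, so $0\le b+ip-t_i\le2\eta L$ for $0\le i\le k$. The intervals $J_i=(t_i,t_i+2\eta L]$, $0\le i\le k$, are disjoint subsets of $(0,2n]$, and $\|S(B_i)-S(B_i')\|\le\omega(J_{i-1})+\omega(J_i)$. For large $p$, Lemma \ref{lemUI} gives
\[
\frac1{kp}\sum_{i=1}^k\|S(B_i)-S(B_i')\|^2\le\frac4{kp}\big(2\lambda\eta(k+1)L+2\epsilon n\big)\le32\epsilon .
\]
Since $1-\sqrt{p'/p}\le\eta$, the same lemma applied to the $B_i'$ gives
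\[
\frac1k\sum_{i=1}^k\Big\|\frac{S(B_i')}{\sqrt{p'}}-\frac{S(B_i')}{\sqrt p}\Big\|^2\le\eta^2(\lambda+4\epsilon)\le2\epsilon .
\]
So $\int g\,d\nu_{n,p,b}$ differs from $\frac1k\sum_{i\le k}g(S(B_i')/\sqrt{p'})$ by at most $8\sqrt\epsilon$.

\emph{Convergence on the net.} For $(p',b')\in\mathcal N_j$ put
\[
Z_i=g\Big(\frac1{\sqrt{p'}}\sum_{t\in B_i'}X_t^{[L]}\Big),\qquad\bar Z_i=E(Z_i|\F^{t_{i-3}}).
\]
The variable $Z_i$ depends only on the $\xi_t$ with $t_{i-2}<t\le t_{i+1}$. As $n\le4kL$,
\begin{multline}\label{four}
\Big|\frac1k\sum_{i=1}^kg\Big(\frac{S(B_i')}{\sqrt{p'}}\Big)-Eg(N)\Big|\le\frac{4\sqrt L}n\sum_{t=1}^n\|X_t-X_t^{[L]}\|+\frac1k\sum_{i=1}^k|\bar Z_i-EZ_i|\\
+\frac8{\bar k}\max_{k'\le\bar k}\Big|\sum_{i=1}^{k'}(Z_i-\bar Z_i)\Big|+|EZ_1-Eg(N)| .
\end{multline}
By Lemma \ref{lemErg}, the first term exceeds $\epsilon$ for some $n$ with probability at most $4\sqrt La_L/\epsilon$. By Lemmas \ref{lemDP} and \ref{lemErg}, the second term exceeds $\epsilon$ for some $k$ and some pair in $\mathcal N_j$ with probability at most $2c_0L\alpha_L/(\eta\epsilon)$. Both bounds are summable in $j$ by (\ref{rates}).

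Along each residue class modulo 4, the $Z_i-\bar Z_i$ are martingale differences bounded by 2. By the maximal form of the Azuma--Hoeffding inequality, the third term exceeds $8\epsilon$ for some pair in $\mathcal N_{l,j}$ with probability at most $16\eta^{-2}\bar k\exp(-\epsilon^2\bar k/128)$. By Lemma \ref{lemAdm}, this is summable over all $j\le l$ with $\bar k\ge\kappa_l$.

The last term is at most $\sqrt{2L}a_L+d_2(S_{p'}/\sqrt{p'},N)$. It tends to zero by (\ref{rates}) and Theorem \ref{theo1}, whose proof uses no lemma after Lemma \ref{lemCov}. By the Borel--Cantelli lemma, almost surely (\ref{four}) is at most $11\epsilon$ whenever $p$ is large. Now let $\epsilon\to0$ along a sequence.
\end{proof}

\section{\label{sec3}Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{theo1}]
The covariance bound of Lemma \ref{lemCov} does not use centering. So if a functional $(Z_t)$ satisfies (Q) with the function $cQ$ and the same $(u_m)$, then
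\begin{equation}\label{dom}
\sup_n\frac1nE\Big\|\sum_{t=1}^n(Z_t-EZ_t)\Big\|^2\le\sum_{t\in\Z}\min\Big(E\|Z_0\|^2,\ (c_0+9)c^2\int_0^{u_{[|t|/3]}}Q^2\Big).
\end{equation}
For fixed $c$, the right side tends to zero with $E\|Z_0\|^2$.

Let $\varphi=\Pi\circ\Phi_K$, where $K\ge1$ and $\Pi$ is an orthogonal projection of finite rank. For $Z_t=X_t-\varphi(X_t)$ we can take $c=2$, so (\ref{dom}) is as small as we like for suitable $K$ and $\Pi$. Fix these. For $Z_t=\varphi(X_t)-\varphi(X_t^{[M]})$ we can take $c=2K$ for all $M$: approximate $Z_t$ by $0$ if $m<M$, and by $\varphi(X_t^{[m]})-\varphi(X_t^{[M]})$ if $m\ge M$. Here $E\|Z_0\|^2\le2Ka_M$, so (\ref{dom}) is small for large $M$.

The sequence $(\varphi(X_t^{[M]}))$ is bounded, finite dimensional and strongly mixing with summable coefficients. For a bounded, centered, stationary real sequence with summable strong mixing coefficients, the partial sums divided by $\sqrt n$ have a convergent variance and converge in distribution to the centered normal law with the limiting variance, see Ibragimov and Linnik \cite[Theorem 18.5.4]{ibra}. With the Cram\'er--Wold device we obtain, for each $\epsilon>0$, a centered Gaussian $N_\epsilon$ such that $\limsup_nd_2(S_n/\sqrt n,N_\epsilon)\le\epsilon$.

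Thus the laws of $S_n/\sqrt n$ form a Cauchy sequence for $d_2$. Their limit is also the limit of the $N_\epsilon$, so it is centered Gaussian. Finally, $\langle\Gamma y,y\rangle=\lim_n\frac1nE\langle S_n,y\rangle^2$. This equals the stated series, which converges absolutely by Lemma \ref{lemCov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Consider the finite maxima of the functions $z\mapsto\min(1,(a-a'\|z-z_0\|)_+)$, with rational $a,a'>0$ and $z_0$ in a countable dense subset of $H$. The indicator of any nonempty open set is an increasing limit of such functions. So this countable class determines weak convergence, by the portmanteau theorem. Fix an outcome for which Lemma \ref{lemEmp} holds for all $g$ in this class and Lemma \ref{lemUI} holds for all rational $\epsilon>0$. Let $p=p_n\to\infty$ with $p_n\le q_n$ for large $n$.

For any choice of $0\le b_n<p_n$, the measures $\nu_{n,p,b_n}$ converge weakly to the law of $N$. Apply Lemma \ref{lemUI} to those blocks for which $\|S(B_i)\|^2>\lambda p$. For large $n$ this gives
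\[
\int(\|z\|^2-\lambda)_+\,\nu_{n,p,b_n}(dz)\le2\epsilon .
\]
Hence the second moments converge as well. Since $(b_n)$ was arbitrary,
\begin{equation}\label{emp}
\max_{0\le b<p}d_2(\nu_{n,p,b},N)\to0 .
\end{equation}
Lemma \ref{lemUI} with $d=1$ also shows that
\begin{equation}\label{max}
\omega_n:=\max\{\omega(J):J\subset(0,n],\ |J|=p\}=o(\sqrt n).
\end{equation}

Let $\nu_n$ be the conditional law of $p^{-1/2}(X_1^\star+\ldots+X_p^\star)$. We claim that $d_2(\nu_n,N)\to0$. For nonoverlapping blocks, $\nu_n=\nu_{n,p,0}$. For moving blocks, $\nu_n$ is a mixture of the $\nu_{n,p,b}$, and $d_2^2(\cdot,N)$ is convex. In both cases (\ref{emp}) applies. For circular blocks, the mixture contains $p-1$ further atoms, each of mass $1/n$ and of norm at most $2\omega_n/\sqrt p$. They add at most $8\omega_n^2/n+2(p/n)E\|N\|^2$ to the bound for $d_2^2$, and this tends to zero by (\ref{max}).

We pass from one block to the whole sample by the coupling argument of \cite{bick}, as is done in \cite{dsw}. Let $k=[n/p]$ and $N_i=\sqrt k\,(W(\frac ik)-W(\frac{i-1}k))$. Construct the resampled blocks, with normalized sums $\zeta_i\sim\nu_n$, such that the pairs $(\zeta_i,N_i)$ are independent and $E^\star\|\zeta_i-N_i\|^2=d_2^2(\nu_n,N)$. Then
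\[
W^\star_{n,p}\Big(\frac ik\Big)-W\Big(\frac ik\Big)=\frac1{\sqrt k}\sum_{r=1}^i\big(\zeta_r-N_r-E^\star(\zeta_r-N_r)\big).
\]
Taking $i=k$ gives $d_2(\mathcal L^\star(T^\star_{n,p}),N)\le d_2(\nu_n,N)$, which proves 1. By Doob's inequality, the maximum over $i$ of the norms of these differences has second moment at most $4d_2^2(\nu_n,N)$. Between two grid points, $W^\star_{n,p}$ moves by at most $4\omega_n/\sqrt{kp}\to0$. As $W$ has continuous paths, $\sup_u\|W^\star_{n,p}(u)-W(u)\|\to0$ in conditional probability. This proves 2.

For the last assertion, let $p_n\to\infty$ and $p_n=o(n)$. Every subsequence has a further subsequence $(n_i)$ along which $p_{n_i}$ increases and $n_i/p_{n_i}\ge i$. Put $q_n=p_{n_i}$ for $n_i\le n<n_{i+1}$ and $q_n=1$ for $n<n_1$. The terms of (\ref{adm}) with $n_i\le n<n_{i+1}$ add up to at most $n_i^{-1}(1+p_{n_i}/\epsilon)e^{-\epsilon i}\le(1+1/\epsilon)e^{-\epsilon i}$. So $(q_n)$ is admissible, and 1.\ gives almost sure convergence along $(n_i)$. This implies convergence in probability.
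\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
The admissible case is contained in Theorem \ref{theo2}. Assume that $(p_n)$ is not admissible. Passing to $\langle X_t,y\rangle$ with $\langle\Gamma y,y\rangle=1$, we may assume that $H=\R$ and that $N$ is standard normal. The conditional law of $T^\star_{n,p}$ has an atom of mass at least $k^{-k}$. This rules out convergence to $N$ if $\liminf n/p_n<\infty$. So let $k_l:=[2^l/p_{2^l}]\to\infty$. By Lemma \ref{lemAdm}, $\sum_le^{-\epsilon k_l}=\infty$ for some $\epsilon>0$. We show that, infinitely often, the block sums look like a sample from a normal law with too large a variance.

\emph{Choice of parameters.} Take $\tau>1$ such that the relative entropy $\frac12(\tau^2-1-\log\tau^2)$ of $\tau N$ with respect to $N$ is less than $\epsilon$. Partition $\R$ into nondegenerate intervals $A_1,\ldots,A_d$, and put $\pi_a=P(N\in A_a)$, $\pi_a'=P(\tau N\in A_a)$. By Jensen's inequality,
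\begin{equation}\label{ent}
\sum_a\pi_a'\log(\pi_a'/\pi_a)<\epsilon .
\end{equation}
Let
\[
\Theta=\frac12\sum_{A_a,A_b\text{ bounded}}\pi_a'\pi_b'\,{\rm dist}(A_a,A_b)^2 .
\]
For suitable partitions, $\Theta$ is arbitrarily close to $\tau^2$. Fix a partition and $r\in\N$ with $(1-2^{-r})^2\Theta>1$.

The indices with $k_l>l$ contribute a finite amount to $\sum_le^{-\epsilon k_l}$. So there is a set $\mathcal M$ of large integers, all in one residue class modulo $r$, with $k_l\le l$ on $\mathcal M$ and $\sum_{l\in\mathcal M}e^{-\epsilon k_l}=\infty$. For $l\in\mathcal M$ write $p=p_{2^l}$, so that $p>2^l/(l+1)$, and put $B_i=((i-1)p,ip]$, $y_{l,i}=S(B_i)/\sqrt p$. We \emph{select} the blocks $B_i$ contained in $(2^{l-r},2^l]$. Their number $k_l'$ satisfies $k_l'/k_l\to1-2^{-r}$, and selected blocks belonging to different $l$ are disjoint.

\emph{Reduction to independence.} Let $m=\lceil p^{3/4}\rceil$. For a selected block put
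\[
\tilde y_{l,i}=\frac1{\sqrt p}\sum_{t=(i-1)p+2m+1}^{ip-2m}X_t^{[m]},
\]
and let its \emph{label} be the index $a$ with $\tilde y_{l,i}\in A_a$. By Lemma \ref{lemCov} and (\ref{rates}),
\[
E|y_{l,i}-\tilde y_{l,i}|\le C\sqrt{m/p}+\sqrt p\,a_m\le Cp^{-1/8}.
\]
Since $\sum_{l\in\mathcal M}k_lp^{-1/8}<\infty$, the maximum over the selected blocks satisfies
\begin{equation}\label{close}
\max_i|y_{l,i}-\tilde y_{l,i}|\to0\quad\text{almost surely.}
\end{equation}
The labels belonging to one $l$ have a common law, which tends to $\pi$ by Theorem \ref{theo1}.

Order all labels by time. Each is separated from the earlier ones by a gap of at least its own $m$. By Lemma \ref{lemDP}, the joint law of a label and its predecessors is within total variation distance $c_0d\alpha_m$ of the law under which it is independent of them. By induction, the law of any finite family of labels with $l\ge l_0$ is within
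\[
\delta(l_0):=c_0d\sum_{l\in\mathcal M,\ l\ge l_0}k_l\,\alpha_{\lceil p_{2^l}^{3/4}\rceil}
\]
of the product of its marginals. By (\ref{rates}), $\delta(l_0)\to0$ as $l_0\to\infty$.

Choose probability vectors $\pi^{(l)}\to\pi'$ with entries in $\Z/k_l'$. Let $\mathcal E_l$ be the event that the $k_l'$ labels belonging to $l$ have empirical distribution $\pi^{(l)}$. If these labels were independent with law $\varrho$, the probability of $\mathcal E_l$ would be at least
\[
(k_l'+1)^{-d}\exp\Big(-k_l'\sum_a\pi^{(l)}_a\log\big(\pi^{(l)}_a/\varrho_a\big)\Big),
\]
see Dembo and Zeitouni \cite[Lemma 2.1.9]{deze}. By (\ref{ent}), this is at least $e^{-\epsilon k_l}$ for large $l$. Under the product law the events $\mathcal E_l$ are independent, so the probability that one of them with $l_0\le l\le l_1$ occurs tends to 1 as $l_1\to\infty$. Therefore $P(\bigcup_{l\ge l_0}\mathcal E_l)\ge1-\delta(l_0)$, and almost surely infinitely many $\mathcal E_l$ occur.

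\emph{Failure of the bootstrap.} For $n=2^l$ and $k=k_l$,
\[
\big|E^\star e^{{\rm i}T^\star_{n,p}}\big|^2=\Big(\frac1{k^2}\sum_{i,i'=1}^k\cos\frac{y_{l,i}-y_{l,i'}}{\sqrt k}\Big)^k\le\exp\Big(-\frac1k\sum_{i,i'=1}^k\Big(1-\cos\frac{y_{l,i}-y_{l,i'}}{\sqrt k}\Big)\Big).
\]
All terms of the last sum are nonnegative. Keep only the pairs of selected blocks whose labels $a,b$ belong to bounded intervals. By (\ref{close}), such a term is at least $({\rm dist}(A_a,A_b)^2-o(1))/(2k)$, uniformly in the pair. Along the infinitely many $l$ for which $\mathcal E_l$ occurs, we obtain
\[
\limsup\big|E^\star e^{{\rm i}T^\star_{n,p}}\big|^2\le\exp\big(-(1-2^{-r})^2\Theta\big)<e^{-1}=\big|Ee^{{\rm i}N}\big|^2 .
\]
So almost surely the conditional law of $T^\star_{n,p_n}$ does not converge to the law of $N$.
\end{proof}

\end{document}
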